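\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\WPC}{\operatorname{WPC}}
\newcommand{\FWPC}{\overline{\operatorname{WPC}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The Approximability of Weak Partition Connectivity\\ in Hedgegraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
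We determine the approximation thresholds of weak partition connectivity (WPC) in unweighted hedgegraphs. The threshold is $2$ for fractional WPC and $3$ for integer WPC. Fractional WPC always lies between $\lambda/2$ and $\lambda$, where $\lambda$ is the hedge connectivity. For every fixed integer $\lambda\ge2$ and $0<\varepsilon<1$, we show that it is NP-hard to distinguish value at most $\lambda/2+\varepsilon$ from value exactly $\lambda$, even with a constant number of hedges. Moreover, for fixed $m$ and $K$, testing whether a hedgegraph with $m$ hedges has WPC at most $K$ is NP-complete if $1\le K\le m-2$ and is polynomial-time solvable otherwise. Previously, only exact computation was known to be hard, with both $m$ and $K$ unbounded. The reduction rests on a theorem that homomorphisms from powers of a fixed hedgegraph into sparse hedgegraphs depend on boundedly many coordinates. For the matching upper bounds, we give a deterministic polynomial-time approximation scheme for hedge connectivity, improving on the known deterministic $O(\log|V|)$-approximation. It yields a $(2+\varepsilon)$-approximate partition for fractional WPC and a $3$-approximate partition for integer WPC.
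\end{abstract}

\section{Introduction}\label{sec:introduction}
\subsection{Background and related work}\label{subsec:background}

In a hedgegraph, the hyperedges of a hypergraph are bundled into \emph{hedges}, and the members of a bundle fail together. The standard example is an edge-colored graph with one hedge per color. The hedge connectivity is the least number of failed hedges that disconnect the vertex set. Ghaffari, Karger, and Panigrahi~\cite{GKP} used random contraction to obtain a polynomial-time approximation scheme (PTAS) and a quasi-polynomial exact algorithm for it. Jaffke et al.~\cite{JLMPS} excluded a polynomial-time exact algorithm under the Exponential Time Hypothesis. Fomin et al.~\cite{FGKLS} gave a fixed-parameter algorithm, and Chandrasekaran, Chekuri, and Zhu~\cite{CCZ} extended the contraction algorithms to a class of polymatroids. All of these algorithms are randomized. Contraction has been derandomized for graphs~\cite{KM} and, recently, for classes of matroids~\cite{CXZ}. For general hedgegraphs, the best deterministic polynomial-time guarantee that we know of is the factor $O(\log|V|)$ of Chandrasekaran, Chekuri, Wang, and Zhu~\cite{CCWZ}.

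Weak partition connectivity (WPC) is polynomial-time computable in hypergraphs~\cite{FKK}. It was extended to hedgegraphs in~\cite{CCWZ}, where it was compared with hedge connectivity and its complexity was left open. Wang and Wang~\cite{WW} proved that the threshold problem is NP-complete, even when each hedge has two components. In their instances, the number of hedges and the threshold grow with the input, and the ratio between the optima of negative and positive instances tends to one. Their reduction excludes an FPTAS, but not a PTAS. Indeed, they gave efficient approximation schemes when the number of components per hedge is bounded, and they asked which deterministic guarantees are possible without that bound. We answer this question for both the integer and the fractional objective.

Our reduction follows the approach to promise constraint satisfaction of Austrin, Guruswami, and H\aa stad~\cite{AGH} and Barto et al.~\cite{BBKO}. In that approach, hardness follows from Label Cover once the relevant maps are shown to have boundedly many essential coordinates. Gadgets indexed by small sets of variables appear in the work of Barto and Kozik~\cite{BK}. The additional difficulty here is that the target of the maps is not fixed: it is a quotient of the instance and can be arbitrarily large. Our bound on essential coordinates uses a polynomial anticoncentration theorem of Razborov and Viola~\cite{RV}, which builds on work of Costello, Tao, and Vu~\cite{CTV}.

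\subsection{Main results}\label{subsec:main-results}

As in~\cite{WW}, the symbols $\lambda(G)$, $\FWPC(G)$, and $\WPC(G)=\lfloor\FWPC(G)\rfloor$ denote hedge connectivity, fractional WPC, and integer WPC; see Section~\ref{sec:definitions}. Every hedgegraph satisfies $\lambda(G)/2\le\FWPC(G)\le\lambda(G)$. Our main theorem says that any gap between $\FWPC$ and $\lambda$ that occurs in a single example is NP-hard to detect.

\begin{theorem}\label{thm:main}
Fix a hedgegraph $T$ with $m$ hedges and $\FWPC(T)<\lambda(T)$. Given a hedgegraph $G$ with $m$ hedges and $\lambda(G)=\lambda(T)$, it is NP-hard to distinguish between
\[
\FWPC(G)=\FWPC(T)\qquad\text{and}\qquad\FWPC(G)=\lambda(T).
\]
The same holds when $G$ is required to be a simple graph whose edges are colored with $m$ colors, each color class being a forest.
\end{theorem}

When $T$ is a triangle, the theorem shows that deciding $\WPC(G)\le1$ is NP-complete with only three hedges. More generally, it classifies all fixed values of the two parameters.

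\begin{corollary}\label{cor:fixed}
Fix integers $m\ge1$ and $K\ge0$. On hedgegraphs with $m$ hedges, deciding whether $\WPC(G)\le K$ is NP-complete if $1\le K\le m-2$, and is solvable in polynomial time otherwise.
\end{corollary}

On the algorithmic side, we remove the randomness from the approximation of hedge connectivity. Throughout, $\ell$ denotes the input length.

\begin{theorem}\label{thm:ptas}
For every $0<\varepsilon\le1$, a deterministic algorithm finds a cut crossed by at most $(1+\varepsilon)\lambda(G)$ hedges in time $|V|^{O(\varepsilon^{-3}\log(2/\varepsilon))}\poly(\ell)$.
\end{theorem}

The two theorems give matching bounds.

\begin{corollary}\label{cor:ratios}
The following hold on unweighted hedgegraphs.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Fractional WPC has a deterministic polynomial-time $(2+\varepsilon)$-approximation for every fixed $\varepsilon>0$. It is NP-hard to approximate within any constant factor below $2$.
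\item Integer WPC has a deterministic polynomial-time $3$-approximation. It is NP-hard to approximate within any factor below $3$.
\end{enumerate}
The algorithms return a partition. The lower bounds apply even to approximating the optimal value, with a constant number of hedges.
\end{corollary}

Unlike the instances of~\cite{WW}, ours have hedges with many components. Unless $\mathrm P=\mathrm{NP}$, this is unavoidable, because of the approximation schemes in~\cite{WW}.

\subsection{Organization}\label{subsec:organization}

Section~\ref{sec:definitions} characterizes fractional WPC by homomorphisms into sparse hedgegraphs. Section~\ref{sec:arity} bounds the number of essential coordinates of such homomorphisms. Section~\ref{sec:hardness} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}. Section~\ref{sec:approximation} proves Theorem~\ref{thm:ptas} and Corollary~\ref{cor:ratios}. Section~\ref{sec:conclusion} lists open questions.

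\section{Definitions and the sparse-image criterion}\label{sec:definitions}

We view each hedge as an equivalence relation. A partition of small score then corresponds to a homomorphism with a sparse image.

\subsection{Definitions and input conventions}\label{subsec:definitions}

We use the model of~\cite{CCWZ,WW}. A hedgegraph $G$ has a finite vertex set $V$ and hedges indexed by $[m]=\{1,\ldots,m\}$. Each hedge is a family of pairwise disjoint nonempty subsets of $V$, called its hyperedges. Inputs have $|V|\ge2$ and list all vertices, hedges, and hyperedges explicitly. Repeated hedges are allowed.

Write $u\sim_e v$ if $u=v$ or some hyperedge of hedge $e$ contains both $u$ and $v$. This is an equivalence relation, and we call its classes \emph{$e$-classes}. Every equivalence relation arises in this way. All quantities below depend only on these relations, so we identify $G$ with $(V;\sim_1,\ldots,\sim_m)$. In an edge-colored graph, the $e$-classes are the components of the spanning subgraph of color $e$.

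For $Y\subseteq[m]$, the \emph{components of $(V,Y)$} are the classes of the equivalence relation generated by the relations $\sim_e$ with $e\in Y$. We say that $Y$ \emph{connects} $G$ if there is only one component. A hedge $e$ \emph{crosses} a set $\varnothing\ne S\subsetneq V$ if some $e$-class meets both $S$ and $V\setminus S$. Let $d_G(S)$ count these hedges, and put $\lambda(G)=\min_S d_G(S)$. Thus every set of more than $m-\lambda(G)$ hedges connects $G$.

For a partition $\cP$ of $V$, let $\kappa_e(\cP)$ be the number of components of $(V,\{e\})$ after each block of $\cP$ is contracted to one vertex. Define
\[
D_G(\cP)=\sum_{e=1}^m\bigl(|\cP|-\kappa_e(\cP)\bigr),\qquad
\FWPC(G)=\min_{|\cP|\ge2}\frac{D_G(\cP)}{|\cP|-1}.
\]
The ratio being minimized is the \emph{score} of $\cP$. The score of $\{S,V\setminus S\}$ is $d_G(S)$. If $G$ is disconnected, then $\FWPC(G)=\lambda(G)=0$. If $G$ is connected, then
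\begin{equation}\label{eq:bounds}
\frac{\lambda(G)}2<\FWPC(G)\le\lambda(G)\qquad\text{and}\qquad\FWPC(G)\ge1.
\end{equation}
We recall the argument from~\cite{CCWZ,WW}, since we need the strict inequality. A minimum cut gives the upper bound. A contracted component with $j\ge2$ blocks contributes $j-1\ge j/2$ to $D_G(\cP)$, so $2D_G(\cP)\ge\sum_{B\in\cP}d_G(B)\ge|\cP|\lambda(G)$. Finally, spanning forests of the contracted hedges have $D_G(\cP)$ edges in total and together connect all blocks. Hence $D_G(\cP)\ge|\cP|-1$.

\subsection{Homomorphisms and powers}\label{subsec:powers}

We use the same symbol for a hedgegraph and its vertex set when convenient. Let $G$ and $Q$ both have hedges indexed by $[m]$. A \emph{homomorphism} $f:G\to Q$ is a vertex map such that $u\sim_e v$ implies $f(u)\sim_e f(v)$ for every $e$.

For a finite set $L$, the vertices of the \emph{power} $T^L$ are the tuples $x=(x_a)_{a\in L}$ of vertices of $T$. We put $x\sim_e y$ when $x_a\sim_e y_a$ for all $a\in L$. In particular, $T^\varnothing$ is a single vertex. A set of hedges that connects $T$ also connects $T^L$, since coordinates can be changed one at a time.

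Let $f$ be a map on $T^L$. For $J\subseteq L$ and $\alpha\in T^J$, the \emph{restriction} $f_\alpha$ is the map on $T^{L\setminus J}$ obtained by fixing the coordinates in $J$ to $\alpha$. Restrictions of homomorphisms are homomorphisms. A coordinate is \emph{essential} if $f$ takes different values at two tuples that differ only in that coordinate. The value of $f$ is determined by its essential coordinates.

\subsection{The sparse-image criterion}\label{subsec:sparse}

For a nonempty vertex set $X$ of a hedgegraph $Q$, let $c_e(X)$ be the number of $e$-classes meeting $X$, and put
\[
r(X)=\sum_{e=1}^m\bigl(|X|-c_e(X)\bigr).
\]
For $\theta>0$, call $Q$ \emph{$\theta$-sparse} if $r(X)<\theta(|X|-1)$ whenever $|X|\ge2$. The case $|X|=2$ says that
\begin{equation}\label{eq:pair}
|\{e:u\sim_e v\}|<\theta\qquad\text{for all distinct }u,v\in Q.
\end{equation}

\begin{lemma}[Sparse-image criterion]\label{lem:criterion}
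For every $\theta>0$, we have $\FWPC(G)<\theta$ if and only if $G$ has a nonconstant homomorphism to a $\theta$-sparse hedgegraph.
\end{lemma}
\begin{proof}
Let $f$ be such a homomorphism, let $X$ be its image, and let $\cP$ be the partition into its nonempty fibers. The preimage of an $e$-class is both a union of blocks and a union of $e$-classes. Hence $\kappa_e(\cP)\ge c_e(X)$, and $D_G(\cP)\le r(X)<\theta(|\cP|-1)$.

Conversely, choose a partition $\cP$ of score below $\theta$ with as few blocks as possible. Let $Q$ have the blocks as vertices and the components of the contracted hedge $e$ as $e$-classes. The quotient map $G\to Q$ is a nonconstant homomorphism, and $r(Q)=D_G(\cP)$.

Suppose that $r(X)\ge\theta(|X|-1)$ for some $X\subseteq Q$ with $|X|\ge2$. Then $X\ne Q$. Merging the blocks in $X$ gives a partition $\cP'$ with $|\cP|-|X|+1\ge2$ blocks and $\kappa_e(\cP')=\kappa_e(\cP)-c_e(X)+1$. Therefore,
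\[
D_G(\cP')=D_G(\cP)-r(X)<\theta(|\cP|-1)-\theta(|X|-1)=\theta(|\cP'|-1),
\]
contrary to the choice of $\cP$. So $Q$ is $\theta$-sparse.
\end{proof}

\section{Homomorphisms from powers to sparse hedgegraphs}\label{sec:arity}

Throughout this section, fix a connected hedgegraph $T$ with $t\ge2$ vertices and $m$ hedges, and put $\lambda=\lambda(T)$. Call a map \emph{admissible} if it is a homomorphism from a power $T^L$ to a $\lambda$-sparse hedgegraph $Q$. Restrictions of admissible maps are admissible.

\begin{theorem}[Bounded essential arity]\label{thm:arity}
There is an integer $k\ge1$, depending only on $T$, such that every admissible map has at most $k$ essential coordinates.
\end{theorem}

The proof uses sparsity in three ways. First, a nonconstant admissible map determines a nonconstant real function of low degree. Second, the endpoints of two short random walks from a common start have the same image with probability bounded away from zero. Together, these facts show that the map can be made constant by fixing boundedly many coordinates. Third, every essential coordinate affects the map at a positive fraction of all points, which then bounds the number of such coordinates.

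\subsection{Functions of low degree}\label{subsec:degree}

Let $\Sigma$ be a finite set and $h:\Sigma^L\to\R$. For $a\in L$ and $u,v\in\Sigma$, define
\[
\Delta_a^{u,v}h(x)=h(x^{a\to u})-h(x^{a\to v}),
\]
where $x^{a\to u}$ is $x$ with coordinate $a$ replaced by $u$. Operators on distinct coordinates commute. A \emph{difference of order $s$} is a product of such operators on $s$ distinct coordinates. We say that $h$ has \emph{degree at most $s$} if all its differences of order $s+1$ vanish identically. These functions form a vector space. For $s=0$, it is the space of constants.

A function on $T^L$ is \emph{$e$-invariant} if it is constant on each $e$-class.

\begin{lemma}\label{lem:low-degree}
Let $f:T^L\to Q$ be admissible and nonconstant, and let $F\subseteq[m]$ have size $m-\lambda$. There is $\psi:Q\to\R$ such that $\psi\circ f$ has degree at most $\lambda-1$ and, for some $e\in F$, is not $e$-invariant.
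\end{lemma}
\begin{proof}
Let $H_e$ be the space of real $e$-invariant functions on $T^L$. For a space $Z$ of real functions on $T^L$, put
\[
\rho(Z)=\sum_{e=1}^m\bigl(\dim Z-\dim(Z\cap H_e)\bigr).
\]
Let $X$ be the image of $f$, and let $W$ be the space of all functions $\psi\circ f$. Then $\dim W=|X|$. Choosing $\psi$ constant on the $e$-classes of $Q$ shows that $\dim(W\cap H_e)\ge c_e(X)$. By sparsity,
\begin{equation}\label{eq:deficient}
\rho(W)\le r(X)<\lambda(\dim W-1).
\end{equation}
Let $W_0$ consist of the members of $W$ of degree at most $\lambda-1$. We claim that
\begin{equation}\label{eq:high-degree}
\rho(W)\ge\rho(W_0)+\lambda(\dim W-\dim W_0).
\end{equation}

Consider a subspace $Z$ with $W_0\subsetneq Z\subseteq W$, and take $h\in Z\setminus W_0$. There are distinct coordinates $a_1,\ldots,a_\lambda$, vertices $u_i,v_i\in T$, and a point $x$ such that the linear functional
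\[
\varphi(g)=\Delta_{a_1}^{u_1,v_1}\cdots\Delta_{a_\lambda}^{u_\lambda,v_\lambda}g(x)
\]
satisfies $\varphi(h)\ne0$.

We can arrange that $u_i\sim_{e_i}v_i$ for distinct hedges $e_1,\ldots,e_\lambda$. Suppose that this holds for the first $i-1$ pairs. Since $i-1<\lambda$, the hedges other than $e_1,\ldots,e_{i-1}$ connect $T$. Thus there is a sequence $u_i=w_0,w_1,\ldots,w_n=v_i$ in which consecutive vertices are equivalent under one of those hedges. Since
\[
\Delta_{a_i}^{u_i,v_i}=\sum_{j=1}^n\Delta_{a_i}^{w_{j-1},w_j},
\]
some consecutive pair can replace $(u_i,v_i)$ while keeping $\varphi(h)\ne0$.

The resulting functional vanishes on $W_0$ and on $H_{e_1},\ldots,H_{e_\lambda}$. Hence $Z'=Z\cap\ker\varphi$ is a hyperplane of $Z$ containing $W_0$ and each $Z\cap H_{e_i}$. On passing from $Z$ to $Z'$, no summand of $\rho$ increases, and the summands for $e_1,\ldots,e_\lambda$ each drop by one. So $\rho(Z)\ge\rho(Z')+\lambda$. Repeating this step from $W$ down to $W_0$ proves~\eqref{eq:high-degree}.

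If the lemma fails, then $W_0\subseteq H_e$ for every $e\in F$. For each of the $\lambda$ hedges $e\notin F$, the set $F\cup\{e\}$ connects $T^L$, so $W_0\cap H_e$ is the space of constants. Thus $\rho(W_0)=\lambda(\dim W_0-1)$. Now~\eqref{eq:high-degree} contradicts~\eqref{eq:deficient}.
\end{proof}

We use the following anticoncentration theorem.

\begin{theorem}[Razborov and Viola~\cite{RV}]\label{thm:RV}
For every integer $s\ge1$ and every $\gamma>0$, there is an integer $n_0$ with the following property. Let $P$ be a real multilinear polynomial of degree $s$ that has nonzero coefficients on $n_0$ pairwise disjoint sets of $s$ variables. Then $P$ vanishes at a uniformly random $0$--$1$ vector with probability at most $\gamma$.
\end{theorem}

A quantitative version is restated in~\cite[Theorem~1.3]{MNV} for $\pm1$ variables and coefficients of absolute value at least one. The form above follows by an affine substitution and scaling. The next lemma extends it to arbitrary nonzero functions of low degree, at the cost of fixing some coordinates. Its case distinction is a standard one, also used in~\cite{RV}.

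\begin{lemma}\label{lem:anticoncentration}
Let $\nu$ be a distribution with full support on a finite set $\Sigma$, let $s\ge0$, and let $\gamma>0$. There is an integer $b=b(\nu,s,\gamma)$ such that every nonzero $h:\Sigma^L\to\R$ of degree at most $s$ has a restriction, fixing at most $b$ coordinates, that vanishes with probability at most $\gamma$ when the free coordinates are drawn independently from $\nu$.
\end{lemma}
\begin{proof}
We use induction on $s$. For $s=0$, the function is a nonzero constant and $b=0$ suffices. Let $s\ge1$. Every difference of $h$ of order $s$ is constant, because it does not depend on its own $s$ coordinates and its differences in all other coordinates vanish. Call a set of $s$ coordinates \emph{active} if some difference on this set is nonzero. Take a maximal family $S_1,\ldots,S_n$ of pairwise disjoint active sets. Let $n_1=n_1(\nu,s,\gamma)$ be a large integer, chosen below.

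Suppose that $n<n_1$. Fix the coordinates in $S_1\cup\cdots\cup S_n$ according to a point at which $h$ is nonzero. The restriction is nonzero. Every active set contains a fixed coordinate, so the restriction has degree at most $s-1$. By induction, $b=sn_1+b(\nu,s-1,\gamma)$ suffices in this case.

Suppose that $n\ge n_1$. We show that no coordinate needs to be fixed. Draw $Y^0,Y^1$ from $\nu^L$ and $\xi$ uniformly from $\{0,1\}^L$, all independently. The point $X$ with $X_a=Y_a^{\xi_a}$ has distribution $\nu^L$. Given $Y^0$ and $Y^1$, the value $h(X)$ is a multilinear polynomial in $\xi$. Its coefficient on a set $S$ is
\[
\Bigl(\prod_{a\in S}\Delta_a^{Y_a^1,Y_a^0}\Bigr)h(Y^0).
\]
This is zero when $|S|>s$. For $S=S_j$, it depends only on the coordinates of $Y^0,Y^1$ in $S_j$, and it is nonzero with probability at least $(\min_u\nu(u))^{2s}$. These events are independent for different $j$.

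Let $n_0$ be given by Theorem~\ref{thm:RV} for $s$ and $\gamma/2$. Choose $n_1$ so large that at least $n_0$ of these events occur with probability at least $1-\gamma/2$. Then $\Pr(h(X)=0)\le\gamma$.
\end{proof}

\subsection{Collision probabilities}\label{subsec:collision}

Let $F\subseteq[m]$. An \emph{$F$-walk} on $T^L$ takes one step for each $e\in F$, in increasing order of $e$. The step for $e$ moves to a uniformly random point of the current $e$-class. Choose $Z\in T^L$ uniformly, and let $X,Y$ be the endpoints of two independent $F$-walks from $Z$. For maps $g,g':T^L\to Q$, define
\[
\col_F(g,g')=\Pr\bigl(g(X)=g'(Y)\bigr),\qquad \col_F(g)=\col_F(g,g).
\]
Conditioning on $Z$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\col_F(g,g')=\E_Z\sum_{z\in Q}\Pr\bigl(g(X)=z\mid Z\bigr)\Pr\bigl(g'(Y)=z\mid Z\bigr)
\le\sqrt{\col_F(g)\col_F(g')}.
\end{equation}

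An $e$-class of $T^L$ is a product of $e$-classes of $T$. Hence the pairs $(X_a,Y_a)$, $a\in L$, are independent and have a common distribution $\nu_F$ that does not depend on $L$. Let $\Sigma_F\subseteq T\times T$ be its support. A walk may stay in place at any step, so $\Sigma_F$ contains every pair $(u,v)$ with $u\sim_e v$ for some $e\in F$.

\begin{lemma}\label{lem:collision}
There is $\gamma>0$, depending only on $T$, such that every admissible map $f$ satisfies $\col_F(f)\ge\gamma$ for some $F\subseteq[m]$ of size $m-\lambda$.
\end{lemma}
\begin{proof}
List the values of $f$ as $z_1,\ldots,z_p$, so that the densities $\mu_j=|f^{-1}(z_j)|/|T^L|$ are nonincreasing, and put $\mu_{p+1}=0$. Let
\[
B_j=\{e:z_j\sim_e z_i\text{ for some }i<j\}.
\]
Then $\sum_{i\le j}|B_i|=r(\{z_1,\ldots,z_j\})\le\lambda j$. Summation by parts gives
\[
\sum_j\mu_j|B_j|=\sum_j(\mu_j-\mu_{j+1})\sum_{i\le j}|B_i|\le\lambda\sum_j j(\mu_j-\mu_{j+1})=\lambda.
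\]
By Markov's inequality, the fibers with $|B_j|\le\lambda$ have total density at least $1/(\lambda+1)$. So there is a set $F$ of size $m-\lambda$ such that
\[
\Omega=\bigcup_{j:\,B_j\cap F=\varnothing}f^{-1}(z_j)
\quad\text{has density at least}\quad
\delta=\frac1{(\lambda+1)\binom m\lambda}.
\]
If $x,y\in\Omega$ and $x\sim_e y$ with $e\in F$, then $f(x)=f(y)$. Otherwise the later of these two values, say $z_j$, would have $e\in B_j$.

Now prune $\Omega$. While some $e$-class $C$ with $e\in F$ satisfies $0<|C\cap\Omega|<\delta|C|/(2m)$, delete $C$ from $\Omega$. Each pair $(e,C)$ is used at most once, so the total density deleted is at most $\delta/2$. From any remaining point, each step of an $F$-walk stays in the remaining set with probability at least $\delta/(2m)$. If $Z$ and both walks lie in this set, then $f(X)=f(Z)=f(Y)$. Thus $\gamma=(\delta/(2m))^{2m+1}$ suffices.
\end{proof}

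\begin{lemma}\label{lem:constant-restriction}
There is an integer $b_1$, depending only on $T$, such that every admissible map has a constant restriction fixing at most $b_1$ coordinates.
\end{lemma}
\begin{proof}
Take $\gamma$ from Lemma~\ref{lem:collision}. Over all $F\subseteq[m]$, let $b_0$ be the largest of the constants $b(\nu_F,\lambda-1,\gamma/2)$ of Lemma~\ref{lem:anticoncentration}, and let $\sigma$ be the smallest positive point probability of the distributions $\nu_F$.

Given an admissible map $f$, fix $F$ as in Lemma~\ref{lem:collision}. We claim that every nonconstant admissible map $g:T^L\to Q$ with $\col_F(g)\ge\gamma$ has a restriction $g_\alpha$, fixing at most $b_0$ coordinates, such that
\begin{equation}\label{eq:increment}
\col_F(g_\alpha)\ge\col_F(g)+\sigma^{b_0}\gamma/2.
\end{equation}

Apply Lemma~\ref{lem:low-degree} to $g$ and $F$, obtaining $h=\psi\circ g$. Regard $H(x,y)=h(x)-h(y)$ as a function on $\Sigma_F^L$, whose $a$th coordinate is the pair $(x_a,y_a)$. It has degree at most $\lambda-1$. It is nonzero, because $h$ is not $e$-invariant for some $e\in F$. It vanishes whenever $g(x)=g(y)$. Lemma~\ref{lem:anticoncentration} therefore gives a set $J\subseteq L$ with $|J|\le b_0$ and a point $(\alpha_0,\beta_0)\in\Sigma_F^J$ such that
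\[
\col_F(g_{\alpha_0},g_{\beta_0})\le\gamma/2.
\]
Put $c^*=\max_{\alpha\in T^J}\col_F(g_\alpha)$. By independence of the coordinates,
\[
\col_F(g)=\E_{(\alpha,\beta)\sim\nu_F^J}\col_F(g_\alpha,g_\beta).
\]
Every term in this average is at most $c^*$ by~\eqref{eq:CS}, so $c^*\ge\gamma$. The term $(\alpha_0,\beta_0)$ has weight at least $\sigma^{b_0}$ and value at most $c^*-\gamma/2$. Hence $\col_F(g)\le c^*-\sigma^{b_0}\gamma/2$, proving~\eqref{eq:increment}.

Starting from $f$, apply the claim as long as the current restriction is nonconstant. Collision probabilities are at most one, so this stops within $2/(\sigma^{b_0}\gamma)$ steps. We may take $b_1=b_0\lceil2/(\sigma^{b_0}\gamma)\rceil$.
\end{proof}

\subsection{Proof of the arity bound}\label{subsec:arity-proof}

\begin{lemma}\label{lem:distance}
Let $Q$ be $\lambda$-sparse. Two distinct homomorphisms $g,g':T^L\to Q$ differ on at least a $t^{1-\lambda}$ fraction of $T^L$.
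\end{lemma}
\begin{proof}
Let $A(g,g')$ be the set of hedges $e$ such that $g(x)\sim_e g'(x)$ for all $x$, and write $A=A(g,g')$. By~\eqref{eq:pair}, $|A|\le\lambda-1$. We prove the stronger bound $t^{|A|+1-\lambda}$ by induction on $|L|$. If $L=\varnothing$, the maps differ at the only point.

Otherwise, choose a coordinate, and let $g_u,g'_u$ be the restrictions that fix it to $u\in T$. The set $U=\{u:g_u\ne g'_u\}$ is nonempty, and $A(g_u,g'_u)\supseteq A$ for every $u$. If $U=T$, average the inductive bounds.

If $U\ne T$, at least $\lambda$ hedges cross $U$. So there are $e\notin A$, $u\in U$, and $v\notin U$ with $u\sim_e v$. For every $x$,
\[
g_u(x)\sim_e g_v(x)=g'_v(x)\sim_e g'_u(x).
\]
Thus $|A(g_u,g'_u)|\ge|A|+1$. By induction, $g$ and $g'$ differ on a fraction at least $t^{-1}\cdot t^{|A|+2-\lambda}$.
\end{proof}

We finish with an influence count of the kind used by Nisan and Szegedy~\cite{NS}.

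\begin{proof}[Proof of Theorem~\ref{thm:arity}]
Let $f:T^L\to Q$ be admissible. Reveal the coordinates of a uniform point $x\in T^L$ in rounds. If the restriction of $f$ to the values revealed so far is constant, stop. Otherwise, apply Lemma~\ref{lem:constant-restriction} to this restriction, and reveal the at most $b_1$ coordinates that the lemma fixes. Given the past, each round produces a constant restriction with probability at least $t^{-b_1}$. Hence the expected number of revealed coordinates is at most $b_1t^{b_1}$.

Let $a$ be essential. There are $u,v\in T$ for which fixing coordinate $a$ to $u$ and to $v$ gives distinct homomorphisms. By Lemma~\ref{lem:distance},
\[
\Pr\bigl(f(x^{a\to u})\ne f(x^{a\to v})\bigr)\ge t^{1-\lambda}.
\]
On this event, the procedure cannot stop without revealing coordinate $a$. Summing over $a$ shows that there are at most $b_1t^{b_1+\lambda-1}$ essential coordinates.
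\end{proof}

\section{NP-hardness at fixed hedge connectivity}\label{sec:hardness}

We reduce from Label Cover. Fix $T$ as in Theorem~\ref{thm:main}, and write $w=\FWPC(T)$ and $\lambda=\lambda(T)$. Since $w<\lambda$, the hedgegraph $T$ is connected and $w>0$. Let $k$ be given by Theorem~\ref{thm:arity}.

\subsection{The reduction construction}\label{subsec:construction}

A Label Cover instance over a finite alphabet $\Gamma$ has a variable set $[n]$ and a nonempty list of constraints $(i,j,\pi)$, where $i\ne j$ and $\pi:\Gamma\to\Gamma$. An assignment $a$ satisfies this constraint if $a(j)=\pi(a(i))$. The \emph{value} of the instance is the largest fraction of constraints satisfied by one assignment. The PCP theorem~\cite{ALMSS,AS} and parallel repetition~\cite{Raz} give the following.

\begin{theorem}[Gap Label Cover]\label{thm:label-cover}
For every $\delta>0$, there is a finite alphabet $\Gamma$ over which it is NP-hard to distinguish instances of value $1$ from instances of value less than $\delta$.
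\end{theorem}

Take $\delta=1/k^2$ and an instance over the corresponding alphabet. For each $S\subseteq[n]$ with $|S|\le k+1$, let $L_S$ be the set of assignments $S\to\Gamma$ that satisfy all constraints with both variables in $S$. Create a \emph{cloud}
\[
C_S=\{S\}\times T^{L_S},
\]
which is a copy of the hedgegraph $T^{L_S}$. The set $L_\varnothing$ consists of the empty assignment, so $C_\varnothing$ is a copy of $T$. For $R\subseteq S$ and $y\in T^{L_R}$, define $y^S\in T^{L_S}$ by
\[
(y^S)_a=y_{a|_R}\qquad(a\in L_S).
\]

The vertex set of $G$ consists of all clouds and one further vertex $v^*$. Fix a vertex $v_0\in C_\varnothing$. For $e\in[m]$, let $\sim_e$ be the equivalence relation generated by the following pairs:
\begin{enumerate}[label=(\alph*)]
\item $(S,x)$ and $(S,y)$, whenever $x\sim_e y$ in $T^{L_S}$;
\item $(R,y)$ and $(S,y^S)$, whenever $R\subseteq S$ and $y\in T^{L_R}$;
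\item $v^*$ and $v_0$, if $e\le\lambda$.
\end{enumerate}
There are at most $(n+1)^{k+1}$ clouds, each with at most $|T|^{|\Gamma|^{k+1}}$ vertices. Since $T$, $k$, and $\Gamma$ are fixed, $G$ can be constructed in polynomial time.

For a map $f$ on $G$, write $f_S(x)=f(S,x)$.

\begin{lemma}\label{lem:consistency}
Let $0<\theta\le\lambda$, and let $f$ be a homomorphism from $G$ to a $\theta$-sparse hedgegraph. Then
\begin{equation}\label{eq:consistency}
f_R(y)=f_S(y^S)\qquad\text{for all }R\subseteq S\text{ and }y\in T^{L_R}.
\end{equation}
If every $f_S$ is constant, then $f$ is constant.
\end{lemma}
\begin{proof}
Each pair in (b) or (c) is equivalent under at least $\lambda$ hedges. By~\eqref{eq:pair}, its two vertices have the same image. This proves~\eqref{eq:consistency}. The second claim follows because these pairs join every cloud, and also $v^*$, to $C_\varnothing$.
\end{proof}

\begin{lemma}\label{lem:range}
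The construction satisfies $\lambda(G)=\lambda$ and $w\le\FWPC(G)\le\lambda$.
\end{lemma}
\begin{proof}
After fewer than $\lambda$ hedges are deleted, each cloud is still connected and every pair in (b) and (c) is still joined. On the other hand, $d_G(\{v^*\})=\lambda$. Hence $\lambda(G)=\lambda$, which also gives $\FWPC(G)\le\lambda$.

Let $f$ be a homomorphism from $G$ to a $w$-sparse hedgegraph. Fixing all but one coordinate of some $f_S$ gives a homomorphism on $T$. It is constant by Lemma~\ref{lem:criterion}, since $\FWPC(T)=w$. So no $f_S$ has an essential coordinate, and $f$ is constant by Lemma~\ref{lem:consistency}. Lemma~\ref{lem:criterion} now gives $\FWPC(G)\ge w$.
\end{proof}

\subsection{Proof of NP-hardness}\label{subsec:hardness-proof}

\begin{lemma}[Completeness]\label{lem:completeness}
If the Label Cover instance has value $1$, then $\FWPC(G)=w$.
\end{lemma}
\begin{proof}
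Let $a$ satisfy all constraints. Define $\chi:G\to T$ by $\chi(S,x)=x_{a|_S}$ and $\chi(v^*)=\chi(v_0)$. This map sends each pair in (a) to an $e$-equivalent pair, and each pair in (b) or (c) to a single vertex. It is therefore a homomorphism, and it maps $C_\varnothing$ onto $T$.

For every $\theta>w$, Lemma~\ref{lem:criterion} gives a nonconstant homomorphism from $T$ to a $\theta$-sparse hedgegraph. Its composition with $\chi$ is nonconstant, so $\FWPC(G)<\theta$. Thus $\FWPC(G)\le w$, and Lemma~\ref{lem:range} gives equality.
\end{proof}

\begin{lemma}[Soundness]\label{lem:soundness}
If $\FWPC(G)<\lambda$, then the Label Cover instance has value at least $1/k^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:criterion}, there is a nonconstant homomorphism $f$ from $G$ to a $\lambda$-sparse hedgegraph. Each $f_S$ is admissible. Let $I_S\subseteq L_S$ be its set of essential coordinates, so that $|I_S|\le k$ by Theorem~\ref{thm:arity}. For $R\subseteq S$, equation~\eqref{eq:consistency} gives
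\begin{equation}\label{eq:essential}
I_R\subseteq\{a|_R:a\in I_S\}.
\end{equation}
Equality holds if $a\mapsto a|_R$ is injective on $I_S$, because $f_R$ is then obtained from $f_S$ by renaming its essential coordinates.

By Lemma~\ref{lem:consistency}, some $I_{S_0}$ is nonempty. Choose $R\subseteq S_0$ with $|R|\le k-1$ on which the members of $I_{S_0}$ have distinct restrictions. Such a set can be built greedily: while two restrictions coincide, adding a variable on which the two assignments differ increases the number of distinct restrictions. The equality case of~\eqref{eq:essential} shows that $I_R\ne\varnothing$. By~\eqref{eq:essential} again, $I_S\ne\varnothing$ for every $S\supseteq R$ of size at most $k+1$.

For each variable $i$, define the list
\[
\Lambda(i)=\{a(i):a\in I_{R\cup\{i\}}\}.
\]
It has between $1$ and $k$ elements. Consider a constraint $(i,j,\pi)$, and put $S=R\cup\{i,j\}$, so that $|S|\le k+1$. Since $I_{R\cup\{j\}}$ is nonempty, \eqref{eq:essential} gives $a\in I_S$ with $a|_{R\cup\{j\}}\in I_{R\cup\{j\}}$. Hence $a(j)\in\Lambda(j)$.

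In every member of $L_S$, the value at $j$ is determined by the value at $i$. Restriction to $R\cup\{i\}$ is therefore injective on $L_S$. The equality case of~\eqref{eq:essential} gives $a|_{R\cup\{i\}}\in I_{R\cup\{i\}}$, so $a(i)\in\Lambda(i)$. Since $a(j)=\pi(a(i))$, the two lists contain a satisfying pair.

Choose the value of each variable independently and uniformly from its list. Every constraint is then satisfied with probability at least $1/k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hedgegraph $G$ has $m$ hedges and connectivity $\lambda$. If the Label Cover instance has value $1$, then $\FWPC(G)=w$ by Lemma~\ref{lem:completeness}. If it has value less than $1/k^2$, then $\FWPC(G)=\lambda$ by Lemmas~\ref{lem:range} and~\ref{lem:soundness}. Theorem~\ref{thm:label-cover} gives the first assertion. The assertion about simple graphs follows from Lemma~\ref{lem:simple} below.
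\end{proof}

\subsection{Fixed thresholds}\label{subsec:fixed}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
A partition of score less than $K+1$ certifies $\WPC(G)\le K$, so the problem is in NP.

Suppose that $1\le K\le m-2$. Let $T$ have three vertices and the following hedges: the three edges of a triangle, $K-1$ hedges with a single class, and $m-K-2$ hedges whose classes are singletons. Every cut has value $K+1$, and the partition into singletons has score $K+1/2$. By Theorem~\ref{thm:main}, it is NP-hard to distinguish $\WPC(G)=K$ from $\WPC(G)=K+1$.

If $K=0$, then by~\eqref{eq:bounds} the problem asks whether $G$ is disconnected. If $K\ge m$, the answer is always yes. If $K=m-1$, the answer is yes exactly when some hedge has more than one class. Indeed, such a class defines a cut of value at most $m-1$, and otherwise every partition has score $m$.
\end{proof}

Regular graphs give gaps spanning the whole range permitted by~\eqref{eq:bounds}.

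\begin{corollary}\label{cor:gap}
For every integer $\lambda\ge2$ and $0<\varepsilon<1$, there is an integer $m$ with the following property. On hedgegraphs with $m$ hedges and connectivity $\lambda$, it is NP-hard to distinguish $\FWPC(G)\le\lambda/2+\varepsilon$ from $\FWPC(G)=\lambda$.
\end{corollary}
\begin{proof}
For every even $p>\lambda$, there is a $\lambda$-regular, $\lambda$-edge-connected graph on $p$ vertices~\cite{Harary}. Let $T$ be this graph, with each edge as a separate hedge. The partition into singletons has score $\lambda p/(2(p-1))$, which is at most $\lambda/2+\varepsilon<\lambda$ for large $p$. Apply Theorem~\ref{thm:main}.
\end{proof}

This settles every gap problem with constant thresholds.

\begin{corollary}\label{cor:dichotomy}
Fix rationals $0\le a<b$. Distinguishing $\FWPC(G)\le a$ from $\FWPC(G)\ge b$ is NP-hard if $2\le\lceil b\rceil<2a$, and is possible in polynomial time otherwise.
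\end{corollary}
\begin{proof}
In the first case, apply Corollary~\ref{cor:gap} with $\lambda=\lceil b\rceil$ and small $\varepsilon$. Otherwise $\lceil b\rceil=1$ or $2a\le\lceil b\rceil$. By~\eqref{eq:bounds}, $\FWPC(G)\le a$ then implies $\lambda(G)<\lceil b\rceil$, whereas $\FWPC(G)\ge b$ implies $\lambda(G)\ge\lceil b\rceil$. It suffices to test whether some set of fewer than $\lceil b\rceil$ hedges disconnects $G$ when deleted, and there are polynomially many such sets.
\end{proof}

\subsection{Hardness on edge-colored simple graphs}\label{subsec:simple}

Wang and Wang~\cite{WW} realize hedges with two components by replacing vertices with cliques. Their construction extends to arbitrary hedges.

\begin{lemma}\label{lem:simple}
Given a hedgegraph $G$ with $m\ge1$ hedges, one can construct in polynomial time an $m$-edge-colored simple graph $G'$ whose color classes are forests, such that $\FWPC(G')=\FWPC(G)$ and $\lambda(G')=\lambda(G)$.
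\end{lemma}
\begin{proof}
Replace each vertex $v$ by a clique on $\{v\}\times[2m]$. The graph $K_{2m}$ decomposes into $m$ spanning trees; see, for example, \cite{WW}. Give these trees the colors $1,\ldots,m$. For each hedge $e$ and each $e$-class $C$, add a path of color $e$ through the vertices $(v,e)$, $v\in C$. Different paths are vertex-disjoint and use no clique edge, so $G'$ is simple. Color $e$ is a forest, and $(u,i)\sim_e(v,j)$ in $G'$ exactly when $u\sim_e v$ in $G$.

A nonempty set of hedges therefore connects $G'$ exactly when it connects $G$, so $\lambda(G')=\lambda(G)$. Let $0<\theta\le m$. By~\eqref{eq:pair}, every homomorphism from $G'$ to a $\theta$-sparse hedgegraph is constant on each clique, and so descends to $G$. Conversely, every homomorphism on $G$ lifts to $G'$. By Lemma~\ref{lem:criterion}, $\FWPC(G')<\theta$ if and only if $\FWPC(G)<\theta$. Both values lie in $[0,m]$, so they are equal.
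\end{proof}

\section{Deterministic approximation algorithms}\label{sec:approximation}

We now prove the matching upper bounds. A disconnected input has a cut of value zero, so assume that $G$ is connected. Write $N=|V|$.

\subsection{An approximation scheme for hedge connectivity}\label{subsec:ptas}

As in random contraction~\cite{GKP}, we contract samples of hedges and inspect the resulting components. The samples are pairwise independent, as in the work of Karger and Motwani on graphs~\cite{KM}. We maintain one sequence of samples for each seed. In each round, the seeds are distributed among the sequences by a common translation. Whatever translation is used, only a small fraction of the sequences receive a sample meeting a given minimum cut. We may therefore choose the translation to minimize a computable potential.

Put
\[
\eta=\frac1{\lceil10/\varepsilon\rceil}\le\frac1{10},\qquad
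A=\lceil\log_2(1/\eta)\rceil,\qquad
R=A\eta^{-3}\lceil\log_2N\rceil.
\]
Choose a prime $q$ with $m/\eta\le q\le2m/\eta$. Let $c\in[m]$ be a guess for $\lambda(G)$, and set
\[
u=\lfloor\eta q/c\rfloor,\qquad\alpha=cu/q.
\]
Since $\eta q/c\ge1$, we have $\eta/2\le\alpha\le\eta$. A seed $s=(s_1,s_2)\in\mathbb F_q^2$ defines the sample
\[
X_s=\bigl\{e\in[m]:(s_1e+s_2)\bmod q\in\{0,\ldots,u-1\}\bigr\}.
\]
For a uniform seed, the events $e\in X_s$ are pairwise independent and have probability $\alpha/c$.

For $Y\subseteq[m]$, let $n(Y)$ be the number of components of $(V,Y)$. Put $\phi(Y)=n(Y)^A$ if $n(Y)\ge2$, and $\phi(Y)=0$ otherwise.

\begin{lemma}\label{lem:decay}
Suppose that $n(Y)\ge2$ and that every component $S$ of $(V,Y)$ satisfies $d_G(S)>(1+10\eta)c$. Then, for a uniform seed $s$,
\[
\E_s\,\phi(Y\cup X_s)\le\bigl(1-(1+6\eta)\alpha\bigr)\phi(Y).
\]
\end{lemma}
\begin{proof}
Fix a component, and choose $c'=\lceil(1+10\eta)c\rceil\le2c$ hedges crossing it. By inclusion--exclusion and pairwise independence, $X_s$ contains one of them with probability at least
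\[
\frac{\alpha c'}c-\frac12\Bigl(\frac{\alpha c'}c\Bigr)^2\ge(1+10\eta)(1-\eta)\alpha.
\]
Let $\tau$ be the fraction of components crossed by a hedge of $X_s$. Each such component merges with another, so $n(Y\cup X_s)\le(1-\tau/2)n(Y)$. By convexity on $[0,1]$,
\[
(1-\tau/2)^A\le1-(1-2^{-A})\tau\le1-(1-\eta)\tau.
\]
Take expectations and use $(1+10\eta)(1-\eta)^2\ge1+8\eta-20\eta^2\ge1+6\eta$.
\end{proof}

Given translations $z_1,\ldots,z_j\in\mathbb F_q^2$, define
\begin{equation}\label{eq:potential}
Y(s,J)=\bigcup_{i\in J}X_{s+z_i}\quad(J\subseteq[j]),\qquad
\Phi_j=\E_{s,J}\,\phi\bigl(Y(s,J)\bigr).
\end{equation}
Here $s$ is uniform, and $J$ contains each element of $[j]$ independently with probability $\eta$. The potential $\Phi_j$ is an explicit sum of $q^22^j$ rational terms. Algorithm~\ref{alg:cut} chooses the translations greedily.

\begin{algorithm}[!htb]
\caption{Deterministic approximation of hedge connectivity}\label{alg:cut}
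\small
\begin{algorithmic}[1]
\Require A connected hedgegraph $G$ and $0<\varepsilon\le1$
\Ensure A set $\varnothing\ne S\subsetneq V$ with $d_G(S)\le(1+\varepsilon)\lambda(G)$
\For{$c=1,\ldots,m$}
  \State Construct the samples $X_s$ for all $s\in\mathbb F_q^2$
  \For{$j=1,\ldots,R$}
    \State Keeping $z_1,\ldots,z_{j-1}$ fixed, choose $z_j\in\mathbb F_q^2$ to minimize $\Phi_j$
  \EndFor
  \For{each $s\in\mathbb F_q^2$ and $J\subseteq[R]$ with $n(Y(s,J))\ge2$}
    \State Record every component of $(V,Y(s,J))$
  \EndFor
\EndFor
\State \Return a recorded set $S$ minimizing $d_G(S)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Algorithm~\ref{alg:cut} performs $O(mRq^42^R)$ component computations, and its numbers have bit length polynomial in $\log(Nm)$ and $1/\varepsilon$. Since $2^R=N^{O(\varepsilon^{-3}\log(2/\varepsilon))}$, the running time is as stated.

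Consider the iteration $c=\lambda(G)$. Suppose, for a contradiction, that every recorded set $S$ has $d_G(S)>(1+10\eta)c$. For $0\le j<R$,
\[
\Phi_{j+1}=(1-\eta)\Phi_j+\eta\,\E_{s,\,J\subseteq[j]}\,\phi\bigl(Y(s,J)\cup X_{s+z_{j+1}}\bigr).
\]
If $z_{j+1}$ is uniform, then so is $s+z_{j+1}$ for each fixed $s$. Lemma~\ref{lem:decay} applies whenever $n(Y(s,J))\ge2$, and all other terms are zero. The minimizing translation does at least as well as a uniform one, so $\Phi_{j+1}\le(1-\eta(1+6\eta)\alpha)\Phi_j$. Since $\Phi_0=N^A$,
\begin{equation}\label{eq:upper}
\Phi_R\le N^A\exp\bigl(-\eta(1+6\eta)\alpha R\bigr).
\end{equation}

For a lower bound, let $C$ be the set of the $c$ hedges crossing a minimum cut. Let $b(s)$ count the indices $i\in[R]$ with $X_{s+z_i}\cap C\ne\varnothing$. Each translation permutes the seeds, so the union bound gives $\E_sb(s)\le\alpha R$. For fixed $s$, the set $J$ avoids these indices with probability $(1-\eta)^{b(s)}$. In that case $Y(s,J)$ is disjoint from $C$, and $\phi(Y(s,J))\ge1$. By Jensen's inequality,
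\begin{equation}\label{eq:lower}
\Phi_R\ge\E_s(1-\eta)^{b(s)}\ge(1-\eta)^{\alpha R}\ge\exp\bigl(-\eta(1+2\eta)\alpha R\bigr).
\end{equation}
Comparing~\eqref{eq:upper} and~\eqref{eq:lower} gives
\[
A\ln N\ge4\eta^2\alpha R\ge2\eta^3R\ge2A\log_2N,
\]
which is false. Hence some recorded set satisfies $d_G(S)\le(1+10\eta)\lambda(G)\le(1+\varepsilon)\lambda(G)$.
\end{proof}

\subsection{Optimal approximation ratios}\label{subsec:ratios}

\begin{proof}[Proof of Corollary~\ref{cor:ratios}]
Apply Theorem~\ref{thm:ptas} with accuracy $\min\{\varepsilon/2,1/4\}$, and return the partition $\{S,V\setminus S\}$. Its score is the integer $d_G(S)$. By~\eqref{eq:bounds},
\[
d_G(S)\le(1+\varepsilon/2)\lambda(G)\le(2+\varepsilon)\FWPC(G).
\]
Let $K=\WPC(G)$. By~\eqref{eq:bounds}, $K\ge1$ and $\lambda(G)<2(K+1)$. Therefore,
\[
d_G(S)\le\frac54(2K+1)<3K+1,
\]
and so $d_G(S)\le3K$.

For the lower bounds, Corollary~\ref{cor:gap} with $\lambda=2$ shows that it is NP-hard to distinguish $\FWPC(G)\le1+\varepsilon$ from $\FWPC(G)=2$. For small enough $\varepsilon$, an approximation within a given constant factor below $2$ separates these cases. With $\lambda=3$ and $\varepsilon=1/4$, the same corollary shows that it is NP-hard to distinguish $\WPC(G)=1$ from $\WPC(G)=3$.
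\end{proof}

\section{Conclusions and open questions}\label{sec:conclusion}

Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm improves on the constants obtained by returning a near-minimum cut, namely $2$ for fractional WPC and $3$ for integer WPC. Such a cut can be found deterministically. The threshold problem is already NP-complete with three hedges and threshold one, and it is polynomial-time solvable if either number is smaller.

We leave two questions open. First, can fractional WPC be approximated within a factor of exactly $2$ in polynomial time? Our results decide every other constant factor. An exact minimum cut would suffice, but computing one in polynomial time would contradict the Exponential Time Hypothesis~\cite{JLMPS}. Second, can the exponent in Theorem~\ref{thm:ptas} be reduced to $O(\log(2/\varepsilon))$, as in the randomized schemes~\cite{CCZ,GKP}?

\end{document}
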